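\documentclass[prd,twocolumn,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{No MOND lensing without ghosts in non-metricity and bimetric gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-linear extensions of Coincident General Relativity and their bimetric counterpart, BIMOND, have been proposed as relativistic theories of MOND that need no preferred frame. In this Letter we treat an arbitrary function of all five parity-even quadratic scalars, with one dynamical metric or two. In the weak-field limit that defines the galactic phenomenology of these theories, we show that every regular, static, spherical solution either has a ghost or bends light according to the linear Poisson equation. The proof rests on a sum rule for the kinetic coefficient of an axial mode. For the theories with a single MOND potential we also find the ghost in vacuum, far from any axisymmetric mass in an external field. The result is sharp: the class contains a ghost-free theory with MOND rotation curves, whose lensing is Newtonian.
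\end{abstract}

\maketitle

\section{Introduction}

The dynamics of General Relativity can be encoded in the curvature, the torsion or the non-metricity of a connection \cite{Trinity}. In the last case, known as Coincident General Relativity \cite{CGR}, the Lagrangian is quadratic in first derivatives of the metric. It therefore contains a covariant notion of gravitational acceleration, which the metric alone does not provide.

MOdified Newtonian Dynamics (MOND) requires such a notion, since it changes gravity below an acceleration $a_0$ \cite{Milgrom83}. A relativistic version must enhance the bending of light along with the rotation curves. The first scalar-tensor model \cite{BM84} fails this test, and obstructions are known for scalar-tensor \cite{BS94} and purely metric theories \cite{SW}. TeVeS and its successors pass it by means of a timelike vector field \cite{TeVeS,AeST}. BIMOND passes it without a preferred frame, by coupling two metrics through the difference of their connections \cite{BIMOND}. If the second metric is flat, the original BIMOND becomes the $f(\QQ)$ theory \cite{Milgrom19}. D'Ambrosio, Garg and Heisenberg \cite{DGH} argued that this is its only ghost-free version, and proposed it as a consistent relativistic MOND theory.

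The situation has since changed in two ways. First, the flat cosmologies of $f(\QQ)$ were found to be strongly coupled or to contain a ghost \cite{Gomes,BJK26}, and similar problems affect generic quadratic theories \cite{GS}. Ghost-free exceptions exist, protected by transverse diffeomorphisms \cite{TDiff}. Second, Milgrom showed that the interaction in BIMOND, or in its flat version, may depend on several scalars and still give MOND with the correct lensing \cite{Milgrom22}. He left the question of ghosts open. Generic members of this larger class are expected to be pathological \cite{BJK26}, but that does not exclude a tuned function of several variables. Moreover, BIMOND falls outside the assumptions of the standard no-go theorem for interacting gravitons \cite{Boulanger}; see \cite{BIMOND} and Sec.~5.5.5 of \cite{White}.

In this Letter we answer the question for the whole class, by perturbing the galactic solutions themselves. We allow any function of the five quadratic scalars, with no tuning excluded and no analyticity assumed at the vacuum. Theorem~1 shows that a regular spherical solution without a ghost has Newtonian lensing. Theorem~2 locates the ghost in empty space for all theories with a single MOND potential. We then carry both results over to BIMOND, and show by an example that MOND rotation curves alone do not force a ghost. This extends the objection of \cite{DGH} from one scalar to five, and removes the exception made there for $f(\QQ)$.

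\section{$F(\QQ_1,\dots,\QQ_5)$ theory}

We use the signature $(-+++)$ and set $c=1$. The connection is flat and torsion-free, and we work in the coincident gauge, where it vanishes. The non-metricity is then $Q_{\alpha\beta\gamma}=\partial_\alpha g_{\beta\gamma}$, with traces $Q_\alpha=Q_{\alpha\beta}{}^\beta$ and $\bar Q_\alpha=Q^\beta{}_{\beta\alpha}$. A convenient basis of parity-even quadratic scalars is
\begin{align}\label{basis}
\QQ_1&=-\tfrac14Q_{\alpha\beta\gamma}Q^{\alpha\beta\gamma}+\tfrac12Q_{\alpha\beta\gamma}Q^{\beta\alpha\gamma}\nonumber\\
&\quad+\tfrac14Q_\alpha Q^\alpha-\tfrac12Q_\alpha\bar Q^\alpha,\nonumber\\
\QQ_2&=\bar Q_\alpha\bar Q^\alpha-Q_{\alpha\beta\gamma}Q^{\beta\alpha\gamma},\nonumber\\
\QQ_3&=(\bar Q_\alpha-\tfrac12Q_\alpha)(\bar Q^\alpha-\tfrac12Q^\alpha),\nonumber\\
\QQ_4&=Q_\alpha Q^\alpha,\qquad \QQ_5=Q_\alpha\bar Q^\alpha .
\end{align}
The scalar $\QQ_1$ equals the Ricci scalar up to a divergence. We also allow a dependence on $\chi=\frac14\ln(\sqrt{-g}/\omega)$, where $\omega$ is the volume element preserved by the connection. We take $\omega=1$ in the coincident gauge, so that $\partial_\alpha\chi=Q_\alpha/8$. The action is
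\begin{equation}\label{action}
\mathcal S=\frac{1}{16\pi G}\int\dd^4x\sqrt{-g}\,a_0^2\,\mathcal F\!\left(\chi,\frac{\QQ_I}{a_0^2}\right)+\mathcal S_{\rm m}[g].
\end{equation}
The model of \cite{DGH} is the case in which $\mathcal F$ depends only on $\QQ_1$. We assume that $\mathcal F$ is smooth near the values it is evaluated on, except possibly where the non-metricity vanishes. This exception is needed because MOND Lagrangians behave there as $|\QQ_1|^{3/2}$.

\section{The non-relativistic limit}\label{sec:limit}

Galaxies have weak potentials, with gradients of order $a_0$. We therefore write $g_{\alpha\beta}=\eta_{\alpha\beta}+\epsilon h_{\alpha\beta}$, rescale $a_0\to\epsilon a_0$ and $T^{\alpha\beta}\to\epsilon T^{\alpha\beta}$, divide the action by $\epsilon^2$ and let $\epsilon\to0$. The result is
\begin{equation}\label{limit}
\mathcal S=\frac{1}{16\pi G}\int\dd^4x\left[F(\QQ_I)+8\pi G\,h_{\alpha\beta}T^{\alpha\beta}\right],
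\end{equation}
where $F=a_0^2\mathcal F(0,\QQ_I/a_0^2)$. Now $Q_{\alpha\beta\gamma}=\partial_\alpha h_{\beta\gamma}$, and indices are contracted with $\eta_{\alpha\beta}$. This is the limit in which MOND is derived from \eqref{action}, except that we keep the time derivatives of the field. It retains the full non-linearity of $F$. Unless stated otherwise, our results refer to \eqref{limit}.

At this order matter is not accelerated by $h_{\alpha\beta}$. We may thus take a static source, $T^{\alpha\beta}=\rho\,\delta^\alpha_0\delta^\beta_0$, and leave it unperturbed. The field equations are
\begin{equation}\label{eom}
\partial_\gamma\Pi^{\gamma\alpha\beta}=8\pi G\,T^{\alpha\beta},\qquad
\Pi^{\gamma\alpha\beta}=\frac{\partial F}{\partial Q_{\gamma\alpha\beta}} .
\end{equation}
We write $F_I=\partial F/\partial\QQ_I$ and abbreviate
\begin{equation}
\mu=F_1,\qquad\lambda=F_2,\qquad\sigma=F_3 .
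\end{equation}
Since $\QQ_1$ is now the Fierz-Pauli Lagrangian, $\mu$ normalizes the kinetic term of the graviton. We assume throughout that $\mu>0$ away from the centre of the source. Otherwise the graviton is itself a ghost or has no kinetic term.

Consider $h_{\alpha\beta}=-2\phi(\vec x)\,\delta_{\alpha\beta}$, for which light and slow particles feel the same potential. With $a=|\vec\nabla\phi|$ one finds $\QQ_I=(-2,0,0,16,8)\,a^2$ and
\begin{align}
\Pi^{k00}&=2(\mu+4F_4+F_5)\,\partial_k\phi,\qquad \Pi^{k0j}=0,\nonumber\\
\Pi^{kij}&=-2(4F_4+F_5)\,\delta_{ij}\partial_k\phi-4F_5\,\delta_{k(i}\partial_{j)}\phi .
\end{align}
We call a theory \emph{single-potential} if $F_4=F_5=0$ on these configurations. All ten equations \eqref{eom} then reduce to the Bekenstein-Milgrom equation \cite{BM84}
\begin{equation}\label{aqual}
\vec\nabla\cdot\big(\mu(a)\vec\nabla\phi\big)=4\pi G\rho ,
\end{equation}
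and $\mu$ is the MOND interpolating function. Every $F(\QQ_1,\QQ_2,\QQ_3)$ is of this type, in agreement with the three-scalar family found in \cite{Milgrom22}. Galactic dynamics leaves $\lambda(a)$ and $\sigma(a)$ completely free, so one might hope to use them to remove ghosts.

\section{Axial perturbations}

\subsection{The quadratic action}

Let $(t,\varpi,z,\vartheta)$ be cylindrical coordinates. Take any static solution of \eqref{eom} that is invariant under rotations about the $z$ axis and under $\vartheta\to-\vartheta$. It need not be of single-potential form. In this section $p,q$ run over $(t,\varpi,z)$ and $i,j$ over $(\varpi,z)$. We consider the perturbations
\begin{equation}\label{axial}
\delta h_{\alpha\beta}=v_\alpha e_\beta+e_\alpha v_\beta,\qquad v_p=\varpi A_p(t,\varpi,z),
\end{equation}
where $e_\alpha$ is the unit azimuthal vector and $v_\alpha e^\alpha=0$. They are the axisymmetric perturbations that are odd under the reflection, so they decouple from all others.

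The first variation of each $\QQ_I$ is an axisymmetric scalar that is odd under the reflection, and hence vanishes. The second derivatives of $F$ therefore drop out, and the quadratic Lagrangian is
\begin{equation}\label{L2}
\sum_IF_I\,\QQ_I[\delta h],
\end{equation}
with the $F_I$ evaluated on the background. This is what allows us to treat all functions $F$ at once.

With $n_p=\partial_p\varpi$, the non-zero orthonormal components of $\partial_\alpha\delta h_{\beta\gamma}$ are
\begin{gather}
Q_{pq\vartheta}=Q_{p\vartheta q}=\partial_pv_q,\qquad Q_{\vartheta\vartheta\vartheta}=2v_\varpi/\varpi,\nonumber\\
Q_{\vartheta pq}=-(v_pn_q+n_pv_q)/\varpi .
\end{gather}
The traces are $Q_\alpha=0$ and $\bar Q_\alpha=\varpi D\,e_\alpha$, where
\begin{equation}
D=W^{-1}\partial_p(WA^p),\qquad W=\varpi^3 .
\end{equation}
The two remaining contractions are
\begin{align}
Q_{\alpha\beta\gamma}Q^{\alpha\beta\gamma}&=2\partial_pv_q\partial^pv^q+\frac{2v^2+6v_\varpi^2}{\varpi^2},\\
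Q_{\alpha\beta\gamma}Q^{\beta\alpha\gamma}&=\partial_pv_q\partial^qv^p-\frac{2v^p\partial_pv_\varpi+\partial_\varpi v^2}{\varpi}+\frac{4v_\varpi^2}{\varpi^2},\nonumber
\end{align}
with $v^2=v_pv^p$. Setting $A_{pq}=\partial_pA_q-\partial_qA_p$, we obtain $\QQ_4=\QQ_5=0$ and
\begin{equation}
\QQ_1=-\frac{\varpi^2}4A_{pq}A^{pq}-\frac{\partial_\varpi v^2}{\varpi},\qquad \QQ_3=\varpi^2D^2 .
\end{equation}
The scalar $\QQ_2$ is the divergence of $J^\alpha=\delta h^{\alpha\beta}\bar Q_\beta-\delta h^{\beta\gamma}Q_\beta{}^\alpha{}_\gamma$. Explicitly, $\QQ_2=\varpi^{-1}\partial_p(\varpi J^p)$ with
\begin{equation}
J^p=\varpi^2(A^pD-A^q\partial_qA^p)+\varpi\,n^pA_qA^q .
\end{equation}
We insert these expressions in \eqref{L2}, include the measure $\varpi$ and integrate by parts. The action becomes $(8G)^{-1}\int\dd t\,\dd\varpi\,\dd z\,\mathcal L$, with
\begin{align}\label{Laxial}
\frac{\mathcal L}{W}={}&-\frac\mu4A_{pq}A^{pq}+\sigma D^2-2D\,A^p\partial_p\lambda\nonumber\\
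&-A^pA^q\partial_p\partial_q\lambda+\frac{\partial_\varpi(\mu-\lambda)}{\varpi}A_pA^p .
\end{align}
For $\sigma=0$ and constant $\mu$ and $\lambda$ this is a Maxwell action, whose gauge symmetry is a diffeomorphism along $\vartheta$. Gradients of $\mu$ and $\lambda$ break that symmetry.

\subsection{The ghost criterion}

We say that a solution \emph{has a ghost} in a region if the energy of its linear perturbations is negative for smooth initial data of arbitrarily short wavelength that are supported there and satisfy all constraints. Define
\begin{equation}\label{Z}
Z=\vec\nabla^2\lambda+\frac{\partial_\varpi(3\lambda-\mu)}{\varpi}-\frac{2|\vec\nabla\lambda|^2}{\mu},
\end{equation}
where $\vec\nabla^2$ is the three-dimensional Laplacian.

\medskip
\noindent\textbf{Lemma.} \emph{If the solution has no ghost in an axisymmetric open region off the axis, then $\sigma=0$ and $Z\geq0$ throughout that region.}
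\medskip

Suppose first that $\sigma\neq0$ on a small disc in the $(\varpi,z)$ plane. The Hessian of \eqref{Laxial} with respect to $(\dot A_0,\dot A_i)$ is $W{\rm diag}(2\sigma,\mu,\mu)$. It is invertible, so there are no constraints. Choose data with $A_i=\dot A_i=\dot A_0=0$ and $A_0=u\cos(k_ix^i)$, where $u$ is a bump function supported in the disc. Their energy is
\begin{equation}\label{Ea}
-\int\mathcal L=-\frac{k^2}4\int W\mu\,u^2+O(k),
\end{equation}
which is negative for large $k$. Hence $\sigma$ must vanish. For constant coefficients this is the known condition of invariance under transverse diffeomorphisms \cite{vN,ABGV}.

Now let $\sigma=0$ and write $E_i=\dot A_i-\partial_iA_0$. The only term of \eqref{Laxial} containing $\dot A_0$ is $2W\dot A_0A_i\partial_i\lambda$. Up to total derivatives it equals
\begin{equation}
-2WA_0E_i\partial_i\lambda+A_0^2\,\partial_i(W\partial_i\lambda),
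\end{equation}
and $W^{-1}\partial_i(W\partial_i\lambda)=\vec\nabla^2\lambda+2\partial_\varpi\lambda/\varpi$. Completing the square gives
\begin{equation}\label{square}
\frac{\mathcal L}{W}=\frac\mu2(E_i-w_iA_0)^2+ZA_0^2-V,\qquad w_i=\frac{2\partial_i\lambda}{\mu},
\end{equation}
where $V$ is quadratic in $A_i$ and its spatial derivatives. The momenta are $\pi_i=W\mu(E_i-w_iA_0)$, and the equation for $A_0$ is
\begin{equation}
2WZA_0=-\mathcal G,\qquad \mathcal G=\partial_i\pi_i-w_i\pi_i .
\end{equation}
Where $Z\neq0$ this constraint determines $A_0$. It is second class together with the vanishing momentum of $A_0$, so $A_i$ and $\pi_i$ are free data. The reduced Hamiltonian is
\begin{equation}\label{Ham}
H=\int\dd\varpi\,\dd z\left[\frac{\pi_i\pi_i}{2W\mu}+\frac{\mathcal G^2}{4WZ}+WV\right].
\end{equation}
If $Z<0$ on a disc, take $A_i=0$ and $\pi_i=(k_i/k)\,u\cos(k_jx^j)$. Then
\begin{equation}
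H=\frac{k^2}{8}\int\frac{u^2}{WZ}+O(k)<0
\end{equation}
for large $k$: the longitudinal mode has negative kinetic energy. This proves the Lemma.

For a function of $\QQ_1$ alone, \eqref{Laxial} is a Proca action with $m^2=-2\varpi^{-1}\partial_\varpi\ln\mu$, and the Lemma is the familiar statement that a negative $m^2$ makes the longitudinal mode a ghost (see e.g.\ \cite{Silva}). The vector modes of \cite{Gomes}, whose kinetic term is proportional to the time derivative of $f'$, are a cosmological analogue. In a deep-MOND core of constant density, $\mu\propto r^{1/2}$ and $m^2=-1/r^2$, so the ghost already appears at galactic wavelengths. The mini-superspace test of \cite{DGH} cannot detect it, because that ansatz contains no axial mode.

\section{Galactic implications}

For a general $F$ the function $\lambda$ can make $Z$ positive in a given region. We now show that it cannot do so everywhere.

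\subsection{Isolated bodies}

We call a static, spherically symmetric solution \emph{regular} if it is smooth for $r>0$ and $Q_{\alpha\beta\gamma}\to0$ both as $r\to0$ and as $r\to\infty$. The condition at the centre holds whenever $h_{\alpha\beta}$ is continuously differentiable there, since $x^\alpha\to-x^\alpha$ is a symmetry and reverses $Q_{\alpha\beta\gamma}(0)$. For instance, in a single-potential MOND theory, every smooth, bounded, spherical density of compact support with $\rho(0)>0$ gives a regular solution.

Write $h_{00}=-2\Phi$ and $h_{ij}=h_1\delta_{ij}+h_2\hat x_i\hat x_j$, with Cartesian indices again. A radial change of coordinates, which affects neither geodesics nor the linearized Einstein tensor, brings $h_{ij}$ to the form $-2\Psi\delta_{ij}$ with
\begin{equation}\label{Psi}
\Psi'=\tfrac12\left(h_2/r-h_1'\right).
\end{equation}
Slow particles respond to $\Phi$ and light to $\Phi+\Psi$. Since $\Phi'$, $h_1'$ and $h_2/r$ are proportional to components of $Q_{\alpha\beta\gamma}$, both $\Phi'$ and $\Psi'$ vanish at the centre and at infinity.

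\medskip
\noindent\textbf{Theorem 1.} \emph{Let $F$ be continuously differentiable at $\QQ_I=0$, and put $\mu_0=F_1(0)$. If a regular solution has no ghost, then $\mu(r)\equiv\mu_0>0$ and}
\begin{equation}\label{lensing}
\vec\nabla^2(\Phi+\Psi)=\frac{8\pi G}{\mu_0}\,\rho .
\end{equation}

On a spherical background \eqref{Z} reads
\begin{equation}
Z=\lambda''+\frac{5\lambda'-\mu'}{r}-\frac{2\lambda'^2}{\mu}.
\end{equation}
Equivalently,
\begin{equation}\label{mono}
N'=rZ+\frac{2r\lambda'^2}{\mu},\qquad N:=r\lambda'+4\lambda-\mu .
\end{equation}
Regularity implies that $\mu\to\mu_0$ and $\lambda\to F_2(0)$ at \emph{both} ends of the radial line. Whenever $r\lambda'$ vanishes at the ends, we thus have the sum rule
\begin{equation}\label{sumrule}
\int_0^\infty rZ\,\dd r=-2\int_0^\infty\frac{r\lambda'^2}{\mu}\,\dd r\leq0 .
\end{equation}

In the absence of a ghost the behaviour of $r\lambda'$ need not be assumed. By the Lemma $\sigma=0$ and $Z\geq0$, so $N$ is non-decreasing. Hence $r\lambda'=N-4\lambda+\mu$ has a limit, finite or infinite, at each end. Both limits are zero, for otherwise $\lambda$ would diverge at least logarithmically. Therefore $N(0)=N(\infty)$, and $N$ is constant. The two non-negative terms in \eqref{mono} must then vanish separately. This gives $\lambda'=0$, and $Z=0$ then gives $\mu'=0$.

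It remains to solve \eqref{eom}, in which $F_4(r)$ and $F_5(r)$ are still arbitrary. With constant $\mu$ and $\lambda$, the scalar $\QQ_1$ contributes the linearized Einstein tensor, and the divergence $\QQ_2$ contributes nothing. Because $F_5Q_\alpha$ is radial, it is the gradient of some function $U(r)$. We obtain
\begin{equation}
\mu_0G_{\alpha\beta}+\eta_{\alpha\beta}\,\psi+\partial_\alpha\partial_\beta U=8\pi G\,T_{\alpha\beta},
\end{equation}
where $\psi=\partial_\gamma(2F_4Q^\gamma+F_5\bar Q^\gamma)$. Inserting $G_{00}=2\vec\nabla^2\Psi$ and $G_{ij}=(\delta_{ij}\vec\nabla^2-\partial_i\partial_j)(\Phi-\Psi)$ gives
\begin{align}
2\mu_0\vec\nabla^2\Psi-\psi&=8\pi G\rho,\label{e00}\\
\left[\mu_0\vec\nabla^2(\Phi-\Psi)+\psi\right]\delta_{ij}&=\partial_i\partial_jY,\label{eij}
\end{align}
with $Y=\mu_0(\Phi-\Psi)-U$. The trace-free part of \eqref{eij} implies $Y'\propto r$. Since $Y'\to0$ at infinity, $Y'=0$, and the bracket in \eqref{eij} vanishes. Adding it to \eqref{e00} yields \eqref{lensing} for $r>0$. There is no point source at the origin, because $\Phi'+\Psi'\to0$ there. This proves Theorem~1.

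The theorem has the following consequences.
\begin{itemize}
\item[a)] Without a ghost, a ray passing outside a body of mass $M$ at impact parameter $b$ is deflected by $4GM/(\mu_0b)$. The constant $\mu_0$ is the same for all bodies. MOND lensing requires instead the asymptotically constant angle $2\pi\sqrt{GMa_0}$.
\item[b)] If $\mu_0=0$, as in every single-potential theory with a deep-MOND limit, all regular solutions have a ghost.
\item[c)] Extra scalar fields $\theta^A$ do not help if they enter $F$ through $\partial\theta^A\!\cdot\partial\theta^B$, $\partial\theta^A\!\cdot Q$ and $\partial\theta^A\!\cdot\bar Q$, and have radial gradients vanishing at both ends. These arguments are unchanged by \eqref{axial}, and in the field equations they only add to $\psi$ and $U$.
\end{itemize}

\subsection{Bodies in an external field}

One might try to escape by altering the theory at very small accelerations, or by changing how it couples to matter. The next result uses neither the behaviour of $F$ at $\QQ_I=0$ nor the interior of the source. Primes now denote derivatives with respect to $a$.

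\medskip
\noindent\textbf{Theorem 2.} \emph{In a single-potential theory, let $a_e>0$ be an acceleration at which $L=a\mu'/\mu$ satisfies $L\neq0$ and $L>-1$. Place an axisymmetric body of mass $M>0$ in a uniform external field of strength $a_e$ along its axis. Then the solution of \eqref{aqual} has a ghost in vacuum, at all sufficiently large distances within an open cone of directions.}
\medskip

The condition $L>-1$ is ellipticity of \eqref{aqual}, and $L\neq0$ says that gravity is non-Newtonian at $a_e$. Put $\zeta=z/\sqrt{1+L}$ and $R^2=\varpi^2+\zeta^2$. The far field is \cite{BM84,Milgrom86}
\begin{equation}\label{far}
\phi=a_ez-\frac{GM}{\mu(a_e)\sqrt{1+L}\;R}+o(R^{-1}).
\end{equation}
This expansion may be differentiated. Indeed, on a fixed annulus the functions $\ell[\phi(\ell\vec x)-a_e\ell z]$ converge uniformly as $\ell\to\infty$. They solve elliptic equations whose coefficients tend to constants, so interior estimates \cite{GT} give convergence of their derivatives. Thus
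\begin{equation}
a=a_e+\frac{B\zeta}{R^3}+o(R^{-2}),\qquad B=\frac{GM}{\mu(a_e)(1+L)},
\end{equation}
and, to leading order,
\begin{equation}
\frac{\partial_\varpi a}{\varpi}=-\frac{3B\zeta}{R^5},\qquad
\vec\nabla^2a=\frac{L}{1+L}\frac{3B\zeta}{R^5}\left(3-\frac{5\zeta^2}{R^2}\right).
\end{equation}
Since $\mu$ and $\lambda$ are functions of $a$, Eq.~\eqref{Z} becomes
\begin{equation}
Z=\lambda'\vec\nabla^2a+(3\lambda'-\mu')\frac{\partial_\varpi a}{\varpi}+\Big(\lambda''-\frac{2\lambda'^2}{\mu}\Big)|\vec\nabla a|^2 .
\end{equation}
The last term is $O(R^{-6})$. Away from the axis we are left with
\begin{equation}\label{Zfar}
Z=\frac{3B\zeta}{R^5}\left[\mu'-\lambda'\,\frac{3+5L\,\zeta^2/R^2}{1+L}\right]_{a=a_e}\!\!+o(R^{-4}).
\end{equation}
If $\lambda'\neq0$ the bracket depends on the direction, and if $\lambda'=0$ it equals $\mu'\neq0$. In neither case does it vanish identically. The leading term is odd in $z$, so it is negative in an open cone, and the Lemma completes the proof.

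\subsection{Beyond the limit}

This ghost is not produced by sending $\epsilon\to0$. Take a vacuum disc on which $Z<0$. Suppose that exact static solutions of \eqref{action}, with the same symmetries, converge on it together with three derivatives of $h_{\alpha\beta}$. The first variations of $\QQ_I$, $\chi$ and $\sqrt{-g}$ under \eqref{axial} still vanish by parity. The two-derivative part of the exact quadratic action is therefore \eqref{L2}, contracted with the exact metric. All other terms have at most one derivative of $A_p$, and their coefficients are $O(\epsilon)$ together with their first derivatives.

If the exact $\sigma$ is non-zero somewhere in the disc, the argument leading to \eqref{Ea} applies unchanged. If it vanishes identically, time-reversal invariance allows $A_0$ to appear in the new terms only as $A_0\dot A_i$, $\dot A_0A_i$, $A_0\partial_iA_0$ or $A_0^2$. Integration by parts then restores the form \eqref{square}, with $\mu\delta_{ij}$ replaced by a positive matrix and with $Z$ changed by an amount that tends to zero. In both cases the exact solution has a ghost for all small $\epsilon$.

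\section{BIMOND}

\subsection{The general formulation of BIMOND}

Let $C^\alpha_{\beta\gamma}$ be the difference of the Levi-Civita connections of two dynamical metrics $g_{\alpha\beta}$ and $f_{\alpha\beta}$, with matter coupled to the first. The actions of \cite{BIMOND,Milgrom22} are of the form
\begin{align}\label{bimond}
\mathcal S=\frac1{16\pi G}\int\dd^4x\Big[&c_g\sqrt{-g}\,\mathcal R_g+c_f\sqrt{-f}\,\mathcal R_f\nonumber\\
&+\sqrt{-g}\,\mathcal M\Big]+\mathcal S_{\rm m}[g].
\end{align}
Here $\mathcal M/a_0^2$ is a function of $g^{-1}f$ and of any number of parity-even scalars quadratic in $C/a_0$, contracted with either metric. Other choices of volume element are absorbed in $\mathcal M$.

We take the limit of Sec.~\ref{sec:limit} with $g=\eta+\epsilon h$ and $f=\eta+\epsilon\hat h$. Then $g^{-1}f\to1$, and $C$ becomes linear in the first derivatives of $d=h-\hat h$. Every quadratic scalar thus reduces to a combination of the $\QQ_I[d]$. With $\mathcal M_1=\partial\mathcal M/\partial\QQ_1$, the Fierz-Pauli terms of $(h,\hat h)$ have the coefficient matrix
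\begin{equation}
\begin{pmatrix}c_g+\mathcal M_1&-\mathcal M_1\\-\mathcal M_1&c_f+\mathcal M_1\end{pmatrix}.
\end{equation}
Its value on the vector $(1,1)$ is $c_+=c_g+c_f$, and its determinant is $c_gc_f+c_+\mathcal M_1$. If $c_+<0$, or if $c_+=0$ and the determinant is therefore $-c_g^2$, one graviton has a negative kinetic term. This disposes of the quasi-linear version of BIMOND, which has $c_+=0$.

For $c_+>0$ define $s=(c_gh+c_f\hat h)/c_+$, so that $h=s+(c_f/c_+)d$. The Lagrangian separates:
\begin{gather}
c_+\QQ_1[s]+F(\QQ_I[d])+8\pi G\Big(s+\frac{c_f}{c_+}d\Big)_{\alpha\beta}T^{\alpha\beta},\nonumber\\
F=\frac{c_gc_f}{c_+}\,\QQ_1+\mathcal M .
\end{gather}
The field $s$ obeys the linearized Einstein equations. The field $d$ is invariant under the common diffeomorphisms and is governed by \eqref{limit} with a rescaled source. The determinant above equals $c_+\mu$, so our assumption $\mu>0$ is again positivity of the graviton kinetic terms.

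Theorems~1 and~2 therefore apply to $d$. In particular, if $\mathcal M$ is continuously differentiable at $C=0$ and a regular solution has no ghost, the lensing potential of the physical metric satisfies
\begin{equation}
\vec\nabla^2(\Phi+\Psi)=8\pi G\left(\frac1{c_+}+\frac{c_f^2}{c_+^2\mu_0}\right)\rho .
\end{equation}
Any BIMOND theory in which the difference of the two potentials obeys \eqref{aqual} as a single-potential theory, with non-constant $\mu$, has the vacuum ghost of Theorem~2. No choice of scalars or of interaction function in \eqref{bimond} gives ghost-free MOND lensing.

\subsection{Constrained BIMOND: a ghost-free example}

If $f_{\alpha\beta}$ is constrained to be flat, its connection is teleparallel and $\omega=\sqrt{-f}$, which returns us to the setting of \eqref{action}. This class does contain ghost-free theories with MOND rotation curves. The following example combines the scalar model of \cite{BM84} with the transverse-diffeomorphism construction of \cite{TDiff}, and serves to show that Theorem~1 is sharp. Take
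\begin{align}\label{example}
a_0^2\mathcal F={}&e^{-2\chi}\left(\QQ_1-\tfrac5{32}\QQ_4+\tfrac14\QQ_5\right)\nonumber\\
&-2a_0^2e^{-4\chi}K\!\left(\frac{e^{2\chi}\QQ_4}{64a_0^2}\right),
\end{align}
with $K(X)=\frac23X|X|^{1/2}$. The map from $g_{\alpha\beta}$ to the pair $(\tilde g_{\alpha\beta},\chi)$, where $\tilde g=e^{-2\chi}g$ has determinant $-1$, is invertible. The non-metricity of $\tilde g$ is $e^{-2\chi}(Q_{\alpha\beta\gamma}-\frac14Q_\alpha g_{\beta\gamma})$. Substituting it in \eqref{basis}, one finds that the gravitational Lagrangian density is exactly
\begin{equation}
\QQ_1[\tilde g]-2a_0^2K(X),\qquad X=\tilde g^{\alpha\beta}\partial_\alpha\chi\partial_\beta\chi/a_0^2 .
\end{equation}
This is unimodular gravity with a scalar field, and matter couples to $e^{2\chi}\tilde g$. It has three local degrees of freedom and a cosmological constant that arises as an integration constant. The scalar is ghost-free and hyperbolic wherever $X\neq0$, since $K'=|X|^{1/2}$ and $K'+2XK''=2|X|^{1/2}$.

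In the weak-field limit $\vec\nabla\cdot(K'\vec\nabla\chi)=4\pi G\rho$, with $\Phi=\phi_N+\chi$ and $\Psi=\phi_N-\chi$, where $\phi_N$ is the Newtonian potential. A spherical body therefore produces the MOND acceleration
\begin{equation}
\Phi'=\phi_N'+\sqrt{a_0\phi_N'}\,,
\end{equation}
which becomes Newtonian as $a_0\to0$. Here $\mu=1$ and $\lambda=\sigma=0$, and $\Phi+\Psi=2\phi_N$ as Theorem~1 requires.

\section{Conclusion}

We have studied all non-linear extensions of Coincident General Relativity, and all versions of BIMOND, that are built from the five parity-even quadratic scalars. In the weak-field limit their axial perturbations depend on only three functions, and the sum rule \eqref{sumrule} shows that these cannot vary across a regular galaxy without producing a ghost. A ghost-free theory in this class can modify rotation curves, but its lensing obeys the linear Poisson equation. In the single-potential theories, which include the $f(\QQ)$ proposal of \cite{DGH} and the three-scalar family of \cite{Milgrom22}, the ghost is also present in vacuum. For one dynamical metric we showed that it persists in exact solutions approaching the limit. For two dynamical metrics our statements concern the limit itself, taken around $g=f=\eta$.

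The argument does not cover parity-odd scalars, invariants of higher order that are not functions of the quadratic ones, graviton mass terms that survive the limit, or additional vector and tensor fields. A ghost-free account of MOND lensing based on non-metricity or on a second metric will have to go beyond the class studied here, for example through one of these ingredients.

\end{document}
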